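\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\om}{\bs\omega}
\newcommand{\al}{\bs\alpha}
\newcommand{\ga}{\bs\gamma}
\newcommand{\ka}{\bs\kappa}
\newcommand{\bpi}{\bs\pi}
\newcommand{\bmu}{\bs\mu}
\newcommand{\bnu}{\bs\nu}
\newcommand{\wt}{\operatorname{wt}_\ell}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spar}{\operatorname{spar}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\endd}{\hfill$\diamond$}

\begin{document}

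\title[Imaginary modules and snake modules]{Imaginary modules in tensor products\\ of snake modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a $p$-covering pair of ladders, Brito and Moura attached Drinfeld polynomials $\bpi_0,\dots,\bpi_p$ for a quantum loop algebra of type $A$. They showed that the tensor product of the two snake modules has a submodule of length two with socle $V(\bpi_0)$ and head $V(\bpi_1)$, and that $V(\bpi_1)$ is imaginary under an additional hypothesis. We give a short proof, based on the order of vanishing of diagonal entries of the normalized $R$-matrix. It does not need the additional hypothesis, and it shows that $V(\bpi_k)$ is imaginary for every $1\le k\le p$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the tensor product of two snake modules over the quantum loop algebra $U_q(\tilde{\mathfrak g})$, where $\mathfrak g$ has type $A$ and the nonzero scalar $q$ is not a root of unity. A finite-dimensional simple module is called real when its tensor square is simple, and imaginary otherwise. In the monoidal categorifications initiated by Hernandez and Leclerc \cite{HL10}, cluster monomials are classes of real modules, so imaginary modules have to be found by other means. The first one is due to Leclerc \cite{Lec03}. Lapid and M\'inguez \cite{LM18} determined, in the language of $p$-adic groups, which regular multisegments give imaginary modules. Further families appear in \cite{BC23,BM25,BC26,LP26}.

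The snake modules of Mukhin and Young \cite{MY12a,MY12} are the simple modules $V(\om_{\bs s})$ attached to ladders $\bs s$. Brito and Chari \cite{BC23} found an imaginary simple factor in the tensor product of certain snake modules with their duals. Brito and Moura \cite{BM25} extended this to
\[
V=V(\om_{\bs s})\otimes V(\om_{\bs s'}),
\]
where $\bs s$ is a $p$-cover of $\bs s'$. They defined Drinfeld polynomials $\bpi_0,\dots,\bpi_p$ and a chain $\soc V=M_0\subseteq\dots\subseteq M_p$ of submodules with these highest $\ell$-weights, and conjectured that every $M_k/M_{k-1}$ is simple and imaginary. Their main theorem says that $M_1/M_0$ is simple and that, under an additional hypothesis on the ladders, it is imaginary.

Their proof constructs the socle by induction through a series of exact sequences, classifies highest-$\ell$-weight vectors, and computes $\ell$-weight multiplicities in $V$ and $V^{\otimes2}$. It then excludes a certain $\ell$-weight from a Weyl module by a case analysis on quadruples of lattice paths. The additional hypothesis enters in this last step, which can fail without it. We know of no other proof.

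Here the theorem is deduced from a classical formula \cite{FR99,FM01}. The normalized $R$-matrix of $V(\bpi)$ and $V(\bpi')$ has a diagonal entry attached to each $\ell$-weight $\bpi'\ga^{-1}$ of $V(\bpi')$, and this entry vanishes at $z=1$ to an order $\langle\bpi,\ga\rangle$ which can be read off from the exponents of $\bpi$ and $\ga$. We use this in two ways.

First, if $V(\bpi)$ is real, then its $R$-matrix with itself is the identity at $z=1$, and therefore
\[
\langle\bpi,\ga\rangle>0\quad\text{for every $\ell$-weight }\ \bpi\ga^{-1}\ne\bpi\ \text{ of }\ V(\bpi).
\]
For $k\ge1$, the segments of $\bpi_k$ form a graph with as many edges as vertices, and this yields an $\ell$-weight which violates the inequality. Thus all of $V(\bpi_1),\dots,V(\bpi_p)$ are imaginary, with no additional hypothesis.

Second, the first two Laurent coefficients of the $R$-matrix define submodules $J_0\subseteq J_1$ of $V$ such that $J_0$ and $J_1/J_0$ are self-dual. A short argument with paths shows that $V$ is multiplicity free, so these two layers are semisimple. The orders of vanishing place $\bpi_0$ in the first layer and $\bpi_1$ in the second. This gives the socle, the existence of $M_1$, and the simplicity of $M_1/M_0$. We do not address the simplicity of $M_k/M_{k-1}$ for $k\ge2$.

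Several of these ideas have precedents. The modules $J_0,J_1$ begin a filtration of Jantzen type, and such filtrations of tensor products are studied by Fujita and Hernandez \cite{FH24}. The semisimplicity of a self-dual multiplicity-free module is folklore. For $p$-adic groups, Gurevich \cite{Gur20} proved that a product of two ladder representations is multiplicity free. Dominant $\ell$-weights of special products of snake modules were determined in \cite{MY12,DLL19,DS20}. Cao, Fujita and Murakami \cite{CFM26} express pole orders of $R$-matrices through $q$-characters for modules corresponding to cluster monomials. Finally, the tuples $\bs g^k$ and the description of the peaks of admissible tuples in Section \ref{ss:adm} come from \cite{BM25}. No result proved in that paper is used.

Section \ref{s:main} fixes notation and states the results. Section \ref{s:back} contains the general facts on tensor products and $R$-matrices, and Section \ref{s:paths} those on snake modules. The submodule structure is established in Section \ref{s:sub}, and the claims about imaginary modules in Section \ref{s:imag}. These last two sections are independent of each other.

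\section{Preliminaries and Main Statements}\label{s:main}

Fix $N\ge1$ and put $h=N+1$. Examples, and statements which are proved later, end with $\diamond$.

\subsection{Segments, Coverings, and Ladders}
A segment is an integer interval $s=[i,j]$ with $0\le j-i\le h$. It is proper if $0<j-i<h$. Set
\[
\supp(s)=j-i,\qquad \spar(s)=i+j,\qquad s\pm1=[i\pm1,j\pm1],\qquad {}^*\!s=[j,i+h].
\]
Write $[i,j]\preceq[i',j']$ if $i\le i'$ and $j\le j'$, and use $\prec$ when moreover the segments are distinct. The map $s\mapsto{}^*\!s$ preserves this partial order. We say that $t$ covers $s$, and write $t\rhd s$, if
\[
s+1\preceq t\preceq{}^*\!s.
\]
For $s=[i,j]$ and $t=[i',j']$ this reads $i<i'\le j<j'\le i+h$. It implies that $s$ and $t$ are proper and that $s\cap t=[i',j]$ and $s\cup t=[i,j']$ are segments.

A ladder of length $l$ is a sequence $\bs s=(s_1,\dots,s_l)$ of proper segments with $s_m+1\preceq s_{m+1}$ for all $m<l$. Given two ladders of length $l$ and $0\le p<l$, we call $\bs s$ a $p$-cover of $\bs s'$, and write $\bs s\rhd_p\bs s'$, if
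\[
s_{m-k}\rhd s'_m\quad\text{whenever}\quad 0\le k\le p\ \text{ and }\ k<m\le l.
\]
Half-integer endpoints are also allowed in \cite{BM25}. However, all endpoints in such a pair of ladders are congruent modulo $\mathbb Z$, so a shift of the spectral parameter makes them integers.

\subsection{Modules and $\ell$-weights}
Let $U=U_q(\tilde{\mathfrak g})$ be the quantum loop algebra of $\mathfrak g=\mathfrak{sl}_h$, with generators $x^\pm_{i,r},k_i^{\pm1},h_{i,r}$ and the Hopf structure of \cite{FR99,BC23}. The ground field is algebraically closed of characteristic zero. The simple modules we consider are defined and absolutely simple over $\mathbb Q(q)$, so nothing is lost by taking it to be $\mathbb C$.

For a proper segment $s$, let $\om_s$ be the Drinfeld polynomial whose only nonconstant entry is $1-q^{\spar(s)}u$, at the node $\supp(s)$. Put $\om_s=\bs1$ if $s$ is not proper. Let $\mathcal P$ and $\mathcal P^+$ be the free abelian group and monoid on the $\om_s$ with $s$ proper. Elements of $\mathcal P^+$ are called dominant. For $\bpi\in\mathcal P^+$, let $V(\bpi)$ be the simple module of highest $\ell$-weight $\bpi$. The snake module of a ladder $\bs s$ is $V(\om_{\bs s})$, where $\om_{\bs s}=\om_{s_1}\cdots\om_{s_l}$.

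We work in the tensor category of finite-dimensional modules whose simple factors are of the form $V(\bpi)$. Such a module $M$ is the direct sum of its $\ell$-weight spaces $M_{\bmu}$, $\bmu\in\mathcal P$. These are the generalized eigenspaces of the commutative algebra $U^0$ generated by the $k_i^{\pm1}$ and the $h_{i,r}$ with $r>0$. Put $\wt M=\{\bmu:M_{\bmu}\ne0\}$.

The simple $\ell$-roots
\[
\al_s=\om_s\,\om_{s+1}\,\om_{[i+1,j]}^{-1}\,\om_{[i,j+1]}^{-1}\qquad(s=[i,j]\text{ proper})
\]
freely generate a subgroup $\mathcal Q$ of $\mathcal P$. Write $\bmu\le\bnu$ if $\bnu\bmu^{-1}$ is a product of simple $\ell$-roots. Let $u_s(\bmu)$ be the exponent of $\om_s$ in $\bmu\in\mathcal P$, and let $v_s(\ga)$ be the exponent of $\al_s$ in $\ga\in\mathcal Q$. Both are $0$ if $s$ is not proper. If $\om_{y+1}$ occurs in $\al_s$, then $s=y$ or $\spar(s)>\spar(y)$. Hence
\begin{equation}\label{e:top}
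u_{y+1}(\ga)=v_y(\ga)\quad\text{if $\spar(y)$ is maximal subject to $v_y(\ga)\ne0$.}
\end{equation}
For $\bpi\in\mathcal P$ and $\ga\in\mathcal Q$, define
\[
\langle\bpi,\ga\rangle=\sum_t u_t(\bpi)\bigl(v_t(\ga)-v_{t-1}(\ga)\bigr).
\]

\subsection{The Main Theorem}
Let $\bs s\rhd_p\bs s'$ be ladders of length $l$. Following \cite{BM25}, set
\[
\bpi_k=\prod_{m=1}^k\om_{s'_m}\,\om_{s_{l-k+m}}\prod_{m=k+1}^l\om_{s_{m-k}\cap s'_m}\,\om_{s_{m-k}\cup s'_m}\qquad(0\le k\le p).
\]

\begin{thm}\label{t:main}
Let $V=V(\om_{\bs s})\otimes V(\om_{\bs s'})$ and $M_0=\soc V$.
\begin{enumerate}[(a)]
\item We have $M_0\cong V(\bpi_0)$.
\item If $p\ge1$, then $V$ has a unique highest-$\ell$-weight submodule $M_1$ of highest $\ell$-weight $\bpi_1$. It contains $M_0$, and $M_1/M_0\cong V(\bpi_1)$.
\item For $1\le k\le p$, the module $V(\bpi_k)$ is imaginary, and there is an epimorphism $V(\bpi_k)^{\otimes2}\to V(\om)$ for some $\om\ne\bpi_k^2$.\endd
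\end{enumerate}
\end{thm}

The main theorem of Brito and Moura \cite[Theorem 2.6.3]{BM25} asserts that $M_1/M_0$ is simple and that there is a nonzero map $\psi:M_1^{\otimes2}\to V(\om)$ with $\om\ne\bpi_1^2$. It further asserts that $\psi$ factors through $V(\bpi_1)^{\otimes2}$, so that $V(\bpi_1)$ is imaginary, provided $s_2\cap s'_1={}^*\!s_2\cap{}^*\!s'_1=\emptyset$. All of this follows from (b) and (c), without the proviso, on taking for $\psi$ the composition $M_1^{\otimes2}\to V(\bpi_1)^{\otimes2}\to V(\om)$. Part (a) is \cite[Theorem 2.5.1]{BM25}.

\subsection{A Source of Imaginary Modules}
Part (c) will be deduced from the following criterion.

\begin{prop}\label{p:graph}
Let $T$ be a nonempty finite set of proper segments. Suppose $E\subseteq T\times T$ satisfies:
\begin{enumerate}[(i)]
\item if $(t,t')\in E$, then $t'\rhd t$ and there is no $x\in T$ with $t\prec x\prec t'$;
\item every $t\in T$ which is not maximal in $(T,\preceq)$ is the first entry of a pair in $E$;
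\item $|E|\ge|T|$.
\end{enumerate}
Then $V\bigl(\prod_{t\in T}\om_t\bigr)$ is imaginary.\endd
\end{prop}

\begin{ex}
Take $N=6$, $\bs s=([1,4],[2,5])$ and $\bs s'=([-1,2],[0,3])$. This is the pair for which the Weyl module argument fails in \cite[Example 7.2.1]{BM25}. The segments of $\bpi_1$ are the four vertices of the square
\[
[2,5]\rhd[1,3]\rhd[-1,2],\qquad [2,5]\rhd[0,4]\rhd[-1,2],
\]
and the proposition applies to its four edges.\endd
\end{ex}

\section{Further Background and Results on $R$-matrices}\label{s:back}

\subsection{Tensor Products and Highest-$\ell$-weight Modules}
By \cite{FR99} and \cite[Theorem 4.1]{FM01}, respectively,
\[
\dim(M\otimes M')_{\ka}=\sum_{\bmu\bnu=\ka}\dim M_{\bmu}\dim M'_{\bnu},
\qquad\text{and}\qquad
\bmu\le\bpi\ \text{ for all }\ \bmu\in\wt V(\bpi).
\]
Also, $V(\om_{t_1}\cdots\om_{t_n})$ is a simple factor of $V(\om_{t_1})\otimes\dots\otimes V(\om_{t_n})$. We use these facts freely, together with two further general results.

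\begin{lem}[{\cite[Lemma 1.3.4]{BC23}}]\label{l:sing}
If $V(\bpi)\otimes V(\bpi')$ has a highest-$\ell$-weight submodule of highest $\ell$-weight $\ka$, then $\ka=\bpi\bmu$ for some $\bmu\in\wt V(\bpi')$.\qed
\end{lem}

\begin{thm}[{\cite[Theorem 3.12]{KKKO15}}]\label{t:kkko}
If $A$ and $B$ are simple and $A$ is real, then $A\otimes B$ has a simple socle.\qed
\end{thm}

\subsection{A Duality Fixing the Simple Modules}
Let $M_z$ be the pullback of $M$ by the Hopf automorphism $\tau_z:x^\pm_{i,r}\mapsto z^rx^\pm_{i,r}$. The reflection of the affine Dynkin diagram fixing the node $0$ gives another Hopf automorphism. After composing it with $\tau_{\pm1}$, it takes the form $\sigma:x^\pm_{i,r}\mapsto x^\pm_{h-i,r}$.

Passing from a simple module to its dual exchanges the nodes $i$ and $h-i$ in the Drinfeld polynomial and multiplies all roots by a fixed scalar (see \cite[Section 1.3.1]{BC23}). Pullback by $\sigma\tau_c$ undoes both effects, for a suitable constant $c$. Let $M^\vee$ be the pullback of $M^*$ by $\sigma\tau_c$. This defines an exact contravariant functor, acting on maps by transposition, such that
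\begin{equation}\label{e:dual}
(M\otimes M')^\vee=M'^\vee\otimes M^\vee,\qquad (M_z)^\vee=(M^\vee)_z,\qquad V(\bpi)^\vee\cong V(\bpi).
\end{equation}
Call $M$ self-dual if $M^\vee\cong M$.

\begin{lem}\label{l:selfdual}
Let $M$ be self-dual, and let $K$ be a simple submodule or quotient of $M$ which occurs only once as a simple factor. Then $K$ is a direct summand of $M$. In particular, a self-dual multiplicity-free module is semisimple.
\end{lem}

\begin{proof}
By duality there are both an injection $K\to M$ and a surjection $M\to K$. Their composition is nonzero, since otherwise $K$ would occur twice. This proves the first claim. In the multiplicity-free case it follows that the radical of $M$ contains no simple submodule, and hence is zero.
\end{proof}

\subsection{Diagonal Entries of $R$-matrices}\label{ss:R}
Let $A=V(\bpi)$ and $B=V(\bpi')$, with highest-$\ell$-weight vectors $\xi_A$ and $\xi_B$. The normalized $R$-matrix is the unique family of module maps
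\[
R(z):B\otimes A_z\to A_z\otimes B
\]
which is rational in $z$ and sends $\xi_B\otimes\xi_A$ to $\xi_A\otimes\xi_B$. Up to a scalar series, it is the action of the universal $R$-matrix followed by the flip \cite{FM01,KKKO15}. Let $e\ge0$ be the order of its pole at $z=1$, and write
\begin{equation}\label{e:expand}
(z-1)^eR(z)=R_0+(z-1)R_1+\cdots.
\end{equation}
Then $R_0:B\otimes A\to A\otimes B$ is a nonzero module map.

Let $\pr:A\otimes B\to B$ be the linear map which sends $\xi_A\otimes w$ to $w$ and kills $a\otimes w$ when $a$ has lower weight than $\xi_A$. Define an operator $D(z)$ on $B$ by
\[
D(z)w=\pr\bigl(R(z)(w\otimes\xi_A)\bigr).
\]
The next result is stated for fundamental $A$ in \cite[Section 2]{FM01}. We include the computation, which is the same in general.

\begin{prop}\label{p:diag}
Let $\bmu=\bpi'\ga^{-1}\in\wt B$. Then $D(z)$ preserves $B_{\bmu}$ and has a single eigenvalue there. This eigenvalue is a nonzero rational function whose order of vanishing at $z=1$ is $\langle\bpi,\ga\rangle$.
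\end{prop}

\begin{proof}
The universal $R$-matrix factors as $\mathcal R^+\mathcal R^0\mathcal R^-\mathcal K$; see \cite[Section 3.3]{FR99}. Here $\mathcal R^--1$ raises the weight of the second tensor factor, $\mathcal R^+-1$ lowers it, $\mathcal K$ acts on a tensor of weights $\lambda,\lambda'$ by $q^{-(\lambda,\lambda')}$, and
\[
\mathcal R^0=\exp\Bigl(-(q-q^{-1})\sum_{n>0}\sum_{i,j}\frac{n}{[n]_q}\,\bigl(C(q^n)^{-1}\bigr)_{ij}\,h_{i,n}\otimes h_{j,-n}\Bigr),
\]
where $C(q)=([c_{ij}]_q)$ is the quantum Cartan matrix. Thus $D(z)$ is the action of $\mathcal R^0\mathcal K$ on $B\otimes\xi_A$, divided by its value on $\xi_B\otimes\xi_A$. In particular it preserves $B_{\bmu}$ and has one eigenvalue there.

A factor $\om_t$ of an $\ell$-weight adds $\delta_{i,\supp(t)}\frac{[n]_q}{n}q^{\pm n\spar(t)}$ to the eigenvalue of $h_{i,\pm n}$. Hence a factor $\al_s$ adds $C(q^n)_{i,\supp(s)}\frac{[n]_q}{n}q^{n(\spar(s)+1)}$ to that of $h_{i,n}$. So the eigenvalue of $D(z)$ is a product over the pairs formed by a factor $\om_t$ of $\bpi$ and a factor $\al_s$ of $\ga$ with $\supp(s)=\supp(t)$. Such a pair contributes
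\[
q\exp\Bigl(\sum_{n>0}\frac{q^n-q^{-n}}{n}\,q^n\zeta^{-n}\Bigr)=q\,\frac{\zeta-1}{\zeta-q^2},\qquad\text{where }\ \zeta=zq^{\spar(t)-\spar(s)}.
\]
At $z=1$ this has a simple zero if $s=t$, a simple pole if $s=t-1$, and neither otherwise.
\end{proof}

\begin{cor}\label{c:real}
If $V(\bpi)$ is real and $\bpi\ga^{-1}\in\wt V(\bpi)$ with $\ga\ne\bs1$, then $\langle\bpi,\ga\rangle>0$.
\end{cor}

\begin{proof}
Take $B=A$. Since $A\otimes A$ is simple, $R_0$ is a nonzero scalar. Evaluating on $\xi_A\otimes\xi_A$ gives $e=0$ and $R(1)=\operatorname{id}$. For $w$ of $\ell$-weight $\bpi\ga^{-1}$ we get $D(1)w=\pr(w\otimes\xi_A)=0$. Hence the eigenvalue in Proposition \ref{p:diag} vanishes at $z=1$.
\end{proof}

\subsection{Two Jantzen Layers}
Keep the notation of Section \ref{ss:R}, and define subspaces of $V=A\otimes B$ by
\[
J_0=\operatorname{im}R_0\qquad\text{and}\qquad J_1=J_0+R_1(\ker R_0).
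\]

\begin{prop}\label{p:layers}
Assume that $\dim V_{\ka}\le1$ for every dominant $\ka$.
\begin{enumerate}[(a)]
\item $J_0$ and $J_1$ are submodules, and both $J_0$ and $J_1/J_0$ are semisimple.
\item Let $\bmu=\bpi'\ga^{-1}\in\wt B$ be such that $\ka=\bpi\bmu$ is dominant, and put $d=e+\langle\bpi,\ga\rangle$. Then $d\ge0$ and
\[
\ka\in\wt J_0\ \Leftrightarrow\ d=0,\qquad\qquad\ka\in\wt(J_1/J_0)\ \Leftrightarrow\ d=1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $x\in U$, let $\dot x$ be the derivative at $z=1$ of its action on $B\otimes A_z$ or $A_z\otimes B$. Since \eqref{e:expand} intertwines these actions, $R_1x+R_0\dot x=xR_1+\dot xR_0$. Hence $R_1$ induces a module map
\[
\beta:\ker R_0\to V/J_0,
\]
whose image is $J_1/J_0$.

Fix isomorphisms $A^\vee\cong A$ and $B^\vee\cong B$. By \eqref{e:dual}, they identify the transpose of $R(z)$ with a module map $B\otimes A_z\to A_z\otimes B$. This map has the same normalization as $R(z)$, so it equals $R(z)$. The identifications do not depend on $z$. Therefore $R_0$ and $R_1$, and with them $\beta$, are identified with their own transposes. The images $J_0$ of $R_0$ and $J_1/J_0$ of $\beta$ are thus self-dual. The assumption makes $V$ multiplicity free, so Lemma \ref{l:selfdual} applies.

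(b) For $r>0$, the element $\Delta(h_{i,r})-h_{i,r}\otimes1-1\otimes h_{i,r}$ lowers the weight of the first factor and raises that of the second \cite[Lemma 1]{FR99}. This has two consequences. First, $\ker(\pr)$ is $U^0$-stable and $\ka$ is an $\ell$-weight of $V/\ker(\pr)$, so $\pr$ is nonzero on the line $V_{\ka}$. Second, if $w$ spans the line $B_{\bmu}$, then $\eta=w\otimes\xi_A$ is a $U^0$-eigenvector of $B\otimes A_z$ for every $z$. At $z=1$ it spans $(B\otimes A)_{\ka}$.

Write $(z-1)^eR(z)\eta=(z-1)^n\theta(z)$, where $n\ge0$ and $\theta(z)$ is regular and nonzero at $z=1$. The vector $\theta(z)$ is an eigenvector with the same eigenvalues as $\eta$, so $\theta(1)$ spans $V_{\ka}$. Hence $\pr\theta(1)\ne0$, and $n$ is the order of vanishing of $(z-1)^eD(z)w$. By Proposition \ref{p:diag}, $n=d$.

If $d=0$, then $V_{\ka}$ is spanned by $R_0\eta$ and lies in $J_0$. If $d>0$, then $R_0\eta=0$. In this case $(J_0)_{\ka}=0$, and $(J_1/J_0)_{\ka}$ is spanned by the class of $R_1\eta$. Finally, $R_1\eta$ equals $\theta(1)$ if $d=1$ and is zero if $d>1$.
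\end{proof}

\section{Snake Modules and Lattice Paths}\label{s:paths}

\subsection{Paths and $\ell$-weights}\label{ss:paths}
Identify a segment $x$ with the point $(\supp(x),\spar(x))$ of the plane. Then
\begin{equation}\label{e:cone}
x\succeq y\quad\Leftrightarrow\quad\spar(x)-\spar(y)\ge|\supp(x)-\supp(y)|,
\end{equation}
and the inequality is strict exactly when $x\succeq y+1$.

For a proper segment $s=[i,j]$, let $\mathbb P_s$ be the set of paths $f:\{0,\dots,h\}\to\mathbb Z$ with steps $\pm1$ such that $f(0)=2j$ and $f(h)=2i+h$. The local minima and maxima of the graph of $f$, its two ends excluded, are called valleys and peaks. Put
\[
\om(f)=\prod_{x\text{ a valley}}\om_x\prod_{x\text{ a peak}}\om_x^{-1}.
\]
For a ladder $\bs s$, let $\mathbb P_{\bs s}$ be the set of tuples $\bs f=(f_1,\dots,f_l)$ with $f_m\in\mathbb P_{s_m}$ and $f_1<\dots<f_l$ pointwise. Put $\om(\bs f)=\prod_m\om(f_m)$. As the paths are disjoint, there is no cancellation in this product.

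\begin{thm}[{\cite[Theorem 6.1]{MY12a}}]\label{t:MY}
The map $\bs f\mapsto\om(\bs f)$ is a bijection from $\mathbb P_{\bs s}$ to $\wt V(\om_{\bs s})$. All these $\ell$-weights have multiplicity one, and only $\om_{\bs s}$ is dominant.\qed
\end{thm}

We also use the usual correspondence between paths and Young diagrams. For $t\rhd s$, consider the rectangle
\[
\square(s,t)=\{x:s\preceq x\preceq t-1\}.
\]
For $f\in\mathbb P_s$, let $Y(f)$ be the set of segments $x\succeq s$ lying strictly below $f$. Then $f\mapsto Y(f)$ is a bijection from $\mathbb P_s$ to the set of lower ideals of $(\square(s,{}^*\!s),\preceq)$, and the peaks of $f$ are the segments $x+1$ with $x$ maximal in $Y(f)$. Adding $x$ to $Y(f)$ replaces a valley $x$ by a peak $x+1$, which multiplies $\om(f)$ by $\al_x^{-1}$. Hence
\begin{equation}\label{e:young}
\om(f)=\om_s\,\al_{Y(f)}^{-1},\qquad\text{where }\ \al_Y=\prod_{x\in Y}\al_x.
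\end{equation}
In particular, the only path without peaks is the path $g_s$ with empty diagram. The paths with a single peak $t=[i',j']$ are the paths $g_s^t$ with diagram $\square(s,t)$, where $t\rhd s$. Explicitly,
\begin{equation}\label{e:onepeak}
\begin{gathered}
g_s(n)=\max\{2j-n,2i+n\},\qquad g_s^t(n)=\max\bigl\{g_s(n),\min\{2j'-n,2i'+n\}\bigr\},\\
\om(g_s)=\om_s,\qquad\om(g_s^t)=\om_{s\cap t}\,\om_{s\cup t}\,\om_t^{-1}.
\end{gathered}
\end{equation}

\subsection{Dominant $\ell$-weights Have Multiplicity One}

\begin{lem}\label{l:multone}
If $A$ and $B$ are snake modules and $\ka$ is dominant, then $\dim(A\otimes B)_{\ka}\le1$.
\end{lem}

\begin{proof}
Otherwise, by Theorem \ref{t:MY}, $\ka=\bmu\bnu=\bmu'\bnu'$ with $\bmu\ne\bmu'$ in $\wt A$ and $\bnu,\bnu'\in\wt B$. Put $\ga=\bmu'\bmu^{-1}=\bnu\bnu'^{-1}$, and choose $y$ with $v_y(\ga)\ne0$ and $\spar(y)$ maximal. Exchanging the two factorizations if necessary, assume $v_y(\ga)>0$.

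Write $\bmu=\om(\bs f)$ and $\bmu'=\om(\bs f')$. By \eqref{e:young}, $v_x(\ga)$ is the number of paths of $\bs f$ passing strictly above $x$, minus the same number for $\bs f'$. Since $v_{y+1}(\ga)=0$, we get
\[
0<v_y(\ga)-v_{y+1}(\ga)=\#\{m:y+1\text{ lies on }f_m\}-\#\{m:y+1\text{ lies on }f'_m\}.
\]
The first count is at most $1$, so the second is $0$, and $u_{y+1}(\bmu')=0$. The same argument applied to $\ga=\bnu\bnu'^{-1}$ gives $u_{y+1}(\bnu)=0$. As $\ka=\bmu'\bnu\ga^{-1}$, \eqref{e:top} yields $u_{y+1}(\ka)=-v_y(\ga)<0$, a contradiction.
\end{proof}

This recovers the fact that snake modules are real \cite{DLL19,DS20}. Indeed, if $\bmu,\bnu\in\wt A$ and $\bmu\bnu=\bnu\bmu$ is dominant, the lemma forces $\bmu=\bnu$. Then $\bmu$ is dominant, so it is the highest $\ell$-weight of $A$. Thus $A\otimes A$ has only one simple factor.

\section{Proof of Theorem \ref{t:main}(a) and (b)}\label{s:sub}

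In this section $\bs s\rhd_p\bs s'$, $A=V(\om_{\bs s})$, and $B=V(\om_{\bs s'})$. By Lemma \ref{l:multone}, Proposition \ref{p:layers} applies to $V=A\otimes B$.

\subsection{Admissible Tuples}\label{ss:adm}
Call $\bs f\in\mathbb P_{\bs s'}$ admissible if $\ka(\bs f)=\om_{\bs s}\,\om(\bs f)$ is dominant. Every peak of an admissible tuple is a term of $\bs s$. By \eqref{e:cone}, a path passes through at most one term of a ladder. So each $f_m$ either has no peak or has a single one, which we denote by $s_{\phi(m)}$. Also by \eqref{e:cone}, if $x'$ lies on $f_{m+1}$, then every $x\succeq x'$ lies on or above $f_{m+1}$. Therefore
\begin{equation}\label{e:below}
x\text{ lies on }f_m\ \text{ and }\ x'\text{ lies on }f_{m+1}\quad\Rightarrow\quad x\not\succeq x'.
\end{equation}
In particular, $\phi(m)<\phi(m+1)$ whenever both are defined.

For $0\le k\le p$, put
\[
\bs g^k=\bigl(g_{s'_1},\dots,g_{s'_k},\,g_{s'_{k+1}}^{s_1},\dots,g_{s'_l}^{s_{l-k}}\bigr).
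\]
The formulas \eqref{e:onepeak} show that these paths increase strictly and that $\ka(\bs g^k)=\bpi_k$. Thus $\bs g^k$ is admissible. Comparing diagrams gives $\bpi_0<\bpi_1$ if $p\ge1$.

Say that $s_n$ touches $s'_m$ if $s_n\succeq s'_m$ but $s_n\not\succeq s'_m+1$. Since $\bs s$ is a ladder, at most one of its terms touches $s'_m$, and
\begin{equation}\label{e:touch}
s_n\text{ touches }s'_m\ \text{ and }\ s_r\rhd s'_m\quad\Rightarrow\quad n<r.
\end{equation}
Call the index $m$ free if no term of $\bs s$ touches $s'_m$. By \eqref{e:touch} with $r=1$, the indices $1,\dots,p+1$ are free. Let $e'$ be the number of free indices, and let $\delta(\bs f)$ be the number of free indices $m$ for which $f_m$ has no peak. Note that $\delta(\bs g^k)=k$.

\begin{lem}\label{l:adm}
Let $\bs f$ be admissible.
\begin{enumerate}[(a)]
\item We have $\langle\om_{\bs s},\,\om_{\bs s'}\,\om(\bs f)^{-1}\rangle=\delta(\bs f)-e'$.
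\item Let $0\le k\le p$, and suppose $f_m$ has a peak for every free $m>k$. Then, for every $m>k$, the path $f_m$ has a peak and $\phi(m)\ge m-k$. In particular, $\ka(\bs f)\le\bpi_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use \eqref{e:young}. A path without peaks contributes $0$. A path $f_m$ with peak $s_r$ has diagram $\square(s'_m,s_r)$ and contributes
\[
\#\{n<r:s_n\succeq s'_m\}-\#\{n\le r:s_n\succeq s'_m+1\}=\#\{n<r:s_n\text{ touches }s'_m\}-1.
\]
By \eqref{e:touch}, this is $-1$ if $m$ is free and $0$ otherwise.

(b) We use induction on $m$. The index $k+1$ is free, so let $m>k+1$. Suppose $f_m$ has no peak. Then $s'_m$ lies on $f_m$, and some $s_n$ touches $s'_m$. Since $s_{m-k}\rhd s'_m$, \eqref{e:touch} gives $n\le m-k-1\le\phi(m-1)$. Hence $s_{\phi(m-1)}\succeq s_n\succeq s'_m$, contradicting \eqref{e:below}. So $f_m$ has a peak, and $\phi(m)>\phi(m-1)\ge m-k-1$. Each diagram of $\bs f$ therefore contains the corresponding diagram of $\bs g^k$, which gives the last claim.
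\end{proof}

\subsection{The Socle}
By Lemma \ref{l:adm}(a), the integer $d$ which Proposition \ref{p:layers}(b) attaches to $\ka(\bs f)$ is $e-e'+\delta(\bs f)$. Taking $\bs f=\bs g^0$ shows that $e\ge e'$.

Since $A$ is real, $M_0$ is simple by Theorem \ref{t:kkko}. Since $J_0$ is nonzero and semisimple, $J_0=M_0$. By Lemma \ref{l:sing}, its highest $\ell$-weight is $\ka(\bs f)$ for some admissible $\bs f$, and then $e-e'+\delta(\bs f)=0$. It follows that
\[
e=e'\qquad\text{and}\qquad\delta(\bs f)=0.
\]
By Lemma \ref{l:adm}(b) with $k=0$, every $f_m$ has a peak. Then $\phi$ is a strictly increasing map from $\{1,\dots,l\}$ to itself, so it is the identity. Thus $\bs f=\bs g^0$ and $M_0\cong V(\bpi_0)$. This proves part (a).\qed

\subsection{The Module $M_1$}
Assume $p\ge1$. As $e=e'$, for admissible $\bs f$ we have
\begin{equation}\label{e:layerone}
\ka(\bs f)\in\wt(J_1/M_0)\quad\Leftrightarrow\quad\delta(\bs f)=1.
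\end{equation}
In particular, $\bpi_1=\ka(\bs g^1)$ is an $\ell$-weight of the semisimple module $J_1/M_0$. Choose a simple summand $M/M_0\cong V(\ka)$ having $\bpi_1$ as an $\ell$-weight. Then $\ka\ge\bpi_1>\bpi_0$, so all $\ell$-weights of $M$ are at most $\ka$. The line $M_{\ka}$ is therefore spanned by a highest-$\ell$-weight vector. The submodule it generates contains the simple socle $M_0$ and maps onto $M/M_0$, so it equals $M$.

By Lemma \ref{l:sing} and \eqref{e:layerone}, $\ka=\ka(\bs f)$ for an admissible $\bs f$ with $\delta(\bs f)=1$. The segment $s'_1$ lies in no diagram of $\bs g^1$. Since $\om(\bs f)\ge\om(\bs g^1)$, it lies in no diagram of $\bs f$ either, so $f_1$ has no peak. As the index $1$ is free and $\delta(\bs f)=1$, the path $f_m$ has a peak for every free $m>1$. Lemma \ref{l:adm}(b) now gives $\ka\le\bpi_1$.

Hence $\ka=\bpi_1$, and $M_1=M$ has the required properties. It is unique because $\dim V_{\bpi_1}=1$. This proves part (b).\qed

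\section{Proof of Proposition \ref{p:graph} and Theorem \ref{t:main}(c)}\label{s:imag}

\subsection{Proof of Proposition \ref{p:graph}}
Put $\bpi=\prod_{t\in T}\om_t$. For $t\in T$, let $Y_t=\{t\}$ if $t$ is maximal in $T$, and otherwise let $Y_t$ be the union of the rectangles $\square(t,t')$ with $(t,t')\in E$. In both cases $Y_t$ is a lower ideal of $\square(t,{}^*t)$, and by (ii) it contains $t$. Set
\[
\ga=\prod_{t\in T}\al_{Y_t}\qquad\text{and}\qquad\bmu=\bpi\ga^{-1}.
\]
By Corollary \ref{c:real}, it suffices to show that $\langle\bpi,\ga\rangle\le0$ and $\bmu\in\wt V(\bpi)$. Both will follow from
\begin{equation}\label{e:corner}
v_x(\ga)=1\quad\text{and}\quad v_{[i-1,j]}(\ga)=v_{[i,j-1]}(\ga)=0\qquad\text{for all }\ x=[i,j]\in T.
\end{equation}
To prove \eqref{e:corner}, suppose $y\in Y_t$ is one of $x$, $[i-1,j]$, $[i,j-1]$. Then $t\preceq y\preceq x$. If $t\ne x$, then $t$ is not maximal, so $y+1\preceq t'$ for some $(t,t')\in E$. This gives $t\prec x\prec y+1\preceq t'$, contrary to (i). Hence $t=y=x$, as required.

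Each pair $(t,x)\in E$ puts $x-1$ in $Y_t$. Together with \eqref{e:corner} and (iii), this gives
\[
\langle\bpi,\ga\rangle=\sum_{x\in T}\bigl(v_x(\ga)-v_{x-1}(\ga)\bigr)\le|T|-|E|\le0.
\]

By \eqref{e:young}, $\bmu$ is an $\ell$-weight of $\bigotimes_{t\in T}V(\om_t)$. It is thus an $\ell$-weight of a simple factor $V(\ka)$, where $\bmu\le\ka\le\bpi$. Suppose $\ka\ne\bpi$. Choose $y$ with $v_y(\bpi\ka^{-1})>0$ and $\spar(y)$ maximal, and put $x=y+1=[i,j]$. By \eqref{e:top},
\[
0\le u_x(\ka)<u_x(\bpi)\le1,
\]
so $x\in T$ and $\om_x$ is not a factor of $\ka$. Moreover $v_x(\bpi\ka^{-1})=0$, and so $v_x(\ka\bmu^{-1})=v_x(\ga)=1$.

Now $\bmu$ is also an $\ell$-weight of the tensor product of the modules $V(\om_s)$, where $\om_s$ runs over the factors of $\ka$. Hence $\ka\bmu^{-1}$ is a product of elements $\al_Y$, each $Y$ being a lower ideal of some $\square(s,{}^*\!s)$ with $s\ne x$. One of these ideals contains $x$. Since $x$ is not its least element, it also contains $[i-1,j]$ or $[i,j-1]$. The corresponding simple $\ell$-root occurs in $\ka\bmu^{-1}$, and hence in $\ga=(\bpi\ka^{-1})(\ka\bmu^{-1})$. This contradicts \eqref{e:corner}. Therefore $\ka=\bpi$.\qed

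\subsection{Proof of Theorem \ref{t:main}(c)}
Fix $1\le k\le p$, and write $s_m=[i_m,j_m]$ and $s'_m=[i'_m,j'_m]$. For $1\le m\le l+k$, define
\[
(b_m,c_m)=\begin{cases}
(s'_m,\ s'_m)&\text{if }m\le k,\\
\bigl([i_{m-k},j'_m],\ [i'_m,j_{m-k}]\bigr)&\text{if }k<m\le l,\\
(s_{m-k},\ s_{m-k})&\text{if }m>l.
\end{cases}
\]
In the middle range, $b_m=s_{m-k}\cap s'_m$ and $c_m=s_{m-k}\cup s'_m$ are incomparable for $\preceq$.

We first check that $b_{m+1}\rhd b_m$ for $m<l+k$. The left and right endpoints of $b_1,\dots,b_{l+k}$ are, respectively,
\[
i'_1<\dots<i'_k<i_1<\dots<i_l\qquad\text{and}\qquad j'_1<\dots<j'_l<j_{l-k+1}<\dots<j_l.
\]
So $b_m+1\preceq b_{m+1}$. Put $n=\min\{m,l\}$ and $r=\max\{m+1-k,1\}$. Then $s'_n\preceq b_m$ and $b_{m+1}\preceq s_r$. Since $0\le n-r<k$, we have $s_r\rhd s'_n$, and hence
\[
b_{m+1}\preceq s_r\preceq{}^*\!s'_n\preceq{}^*b_m.
\]
The same argument, with the letters $i$ and $j$ exchanged, gives $c_{m+1}\rhd c_m$. In particular, all these segments are proper.

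Let $T_m=\{b_m,c_m\}$. If $x\in T_m$, $y\in T_n$ and $m>n$, then $x\not\preceq y$. Indeed, $y\prec y'$ for some $y'\in T_m$, and distinct elements of $T_m$ are incomparable. So the sets $T_m$ are disjoint, and $\prec$ strictly increases the index $m$. Their union $T$ has $2l$ elements, and $\bpi_k=\prod_{t\in T}\om_t$.

Let $E$ consist of all pairs $(b_m,b_{m+1})$ and $(c_m,c_{m+1})$. By the preceding two paragraphs, it satisfies conditions (i) and (ii) of Proposition \ref{p:graph}. The two pairs with index $m$ coincide exactly when $m<k$ or $m>l$, so
\[
|E|=2(l+k-1)-2(k-1)=2l=|T|.
\]
Hence $V(\bpi_k)$ is imaginary.

Finally, $V(\bpi_k)^{\otimes2}$ is self-dual and not simple, and $V(\bpi_k^2)$ occurs in it exactly once. If $V(\bpi_k^2)$ is a quotient, then it is a direct summand by Lemma \ref{l:selfdual}, and we take for $V(\om)$ a simple quotient of its nonzero complement. Otherwise any simple quotient will do.\qed

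\end{document}
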